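\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{invariant}[theorem]{Invariant}

\newcommand{\defn}[1]{\emph{\textbf{#1}}}
\newcommand{\anp}{\widetilde{\alpha}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\reach}{\rightsquigarrow}
\newcommand{\Dense}{\textnormal{\textsc{Dense}}}
\newcommand{\Sparse}{\textnormal{\textsc{Sparse}}}

\title{Incremental Topological Ordering and Cycle Detection\\ with Predictions, Simplified}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
McCauley, Moseley, Niaparast and Singh showed that, given predictions with error $\eta$, one can maintain a topological ordering of an $n$-vertex graph under $m$ edge insertions, and detect the first cycle, in expected total time $\Ot(\min\{m+n\eta,\ m\eta^{1/3},\ n^2\})$. Their proof runs two worst-case algorithms on subproblems and reopens the analysis of each.

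This paper gives a short, self-contained proof of the same bound. A single three-step relabeling rule yields both $m+n\eta$ and $n^2$. The bound $m\eta^{1/3}$ comes from a sampling algorithm whose analysis rests on an elementary count of pairs of sampled vertices. Only one of the original two predictions per vertex is needed.
\end{abstract}

\section{Introduction}

An algorithm that solves many similar instances can be started from a state learned on the earlier ones. The theory of \emph{algorithms with predictions} measures what such a start is worth by bounding the running time in terms of the prediction error. The aim is an algorithm that is \defn{ideal}: nearly optimal when the predictions are right, no slower than the best worst-case method when they are wrong, and graceful in between.

We consider \textbf{incremental topological ordering} and \textbf{incremental cycle detection}. Directed edges arrive one at a time, and the vertices must be kept in topological order until a cycle appears. Without predictions, the best total update times we know of are $\Ot(n^2)$, due to Bender, Fineman, Gilbert and Tarjan (BFGT)~\cite{BFGT}, and $\Ot(m^{4/3})$ in expectation, due to Bhattacharya and Kulkarni (BK)~\cite{BK}.

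McCauley, Moseley, Niaparast and Singh~\cite{MMNS} gave an ideal data structure for these problems. It receives predictions of how many edges will lie above and below each vertex. If these are off by at most $\eta$, its expected total update time is\footnote{This is Theorem~4.7 of~\cite{MMNS}, in the form given in their introduction. The additive $m$, which the theorem statement leaves implicit, is needed to read the input.}
\begin{equation}\label{eq:main}
\Ot\bigl(\min\{m+n\eta,\ m\eta^{1/3},\ n^2\}\bigr).
\end{equation}
Their algorithm divides the vertices into a two-dimensional grid of subproblems, and rebuilds the grid whenever its estimate of $\eta$ fails. Each subproblem switches from BK to BFGT as it becomes dense. The published bounds for these two algorithms do not suffice, so the proof goes inside both analyses, and inside Italiano's analysis of incremental reachability~\cite{Italiano}. Through BK, it also depends on a structural theorem of Bernstein and Chechik~\cite{BC}.

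In this paper we prove~\eqref{eq:main} from first principles, using a simpler data structure. The only outside tools are search trees, heaps and list labeling.

\subsection{Our Contributions}

Our result is Theorem~\ref{thm:main}. It achieves~\eqref{eq:main} without knowing $m$ or $\eta$, and it uses only the predicted numbers of ancestor edges. In particular, the data structure is:
\begin{itemize}\itemsep0pt
\item \textbf{Consistent:} it takes $\Ot(m)$ time when $\eta=O(1)$.
\item \textbf{Robust:} it takes $\Ot(\min\{m^{4/3},n^2\})$ time whenever $\eta\le m$.
\item \textbf{Smooth:} between these cases its time is bounded by~\eqref{eq:main}.
\end{itemize}
The proof has three independent parts.

\paragraph{Learned Dense Ordering.}
We give a relabeling rule whose cost is essentially the total distance that the labels rise. Started from the predictions, each label rises by at most $2\eta$. Started from zero, each rises by at most $n$. This proves two of the three bounds, with no subproblems.

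\paragraph{Learned Sparse Ordering.}
For the third bound we keep the vertices sorted by one number, the number of sampled ancestors minus the number of sampled descendants. Ties are repaired by a two-way search, which is charged to pairs of vertices that the sample cannot tell apart. The heart of the proof is a short bound on the number of such pairs (Lemma~\ref{lem:tight}). It needs no concentration inequalities and no assumption on degrees.

\paragraph{Ideal Combined Ordering.}
We run $O(\log n)$ copies of these procedures side by side. This one step replaces error estimation, rebuilding and switching, and it also handles cycle detection.

\subsection{Related Work}

The closest work is~\cite{MMNS}. The prediction model is theirs, and so is the idea of overlapping blocks, which we use in one dimension instead of two. Lemma~\ref{lem:gap} is an edge version of a lemma of BFGT, and its argument also appears in~\cite{MMNS}.

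The dense rule descends from BFGT, who revisit edges lazily and count the visits at each of logarithmically many scales. We attach the counters to fixed dyadic intervals. They then never need to be reset, and each counts distinct edges.

The sparse algorithm follows the plan of BK. Grouping vertices by their sampled ancestors and descendants is due to Bernstein and Chechik~\cite{BC}. Balanced two-way search, and charging it to newly related pairs, appear in Haeupler et al.~\cite{HKMST} and the work they build on. BK combined the two ideas. Their analysis uses the theorem of~\cite{BC} that few pairs ever have \emph{nearly} the same ancestors and descendants. Lemma~\ref{lem:tight} takes the place of that theorem. We use the sampling argument of Clarkson and Shor~\cite{CS} to reduce it to the case of \emph{exact} agreement, which is easy. Running several algorithms in lockstep is folklore.

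Among other work, Cohen et al.~\cite{CFKR} obtain the BFGT bounds, up to logarithmic factors, from random labels. Chen et al.~\cite{CKLMP} detect cycles in $m^{1+o(1)}$ time, but do not maintain an ordering. Deng et al.~\cite{Deng} maintain strongly connected components given a prediction of the entire edge sequence.

\subsection{Organization}

Section~\ref{sec:model} sets up notation. Sections~\ref{sec:dense} and~\ref{sec:sparse} give the dense and sparse procedures, and Section~\ref{sec:ideal} combines them. One routine implementation lemma is proved in Appendix~\ref{sec:omitted}.

\section{Model and Definitions}\label{sec:model}

\paragraph{Directed Graphs.}
We write $u\reach v$ if there is a path, possibly empty, from $u$ to $v$. Then $u$ is an \defn{ancestor} of $v$ and $v$ is a \defn{descendant} of $u$. An edge $(x,y)$ has \defn{tail} $x$ and makes $x$ a \defn{parent} of $y$. It is an \defn{ancestor edge} of $v$ if $y\reach v$. A \defn{topological ordering} assigns integer labels to the vertices so that the label strictly increases along every edge.

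\paragraph{Incremental Graph Problems.}
The $n$ vertices are given, and distinct edges arrive online. As in BK, the sequence does not depend on the algorithm's random choices. Loops can be reported on arrival, so we ignore them. Let $m$ be the number of edges that arrive before the first cycle, or before the input ends, and let $G$ be the acyclic graph they form. The algorithm must have a topological ordering after each of these $m$ insertions. It must report a cycle if a further edge closes one.

We assume that $G$ has no isolated vertices, so $n\le 2m$. (Otherwise, give each vertex label $0$ and create its records only when its first edge arrives.) The notation $\Ot$ hides factors polylogarithmic in $n$.

\paragraph{Prediction Model.}
Let $\alpha(v)$ be the number of ancestor edges of $v$ in $G$. The algorithm is given a prediction $\anp(v)$ for each $v$, and the error is
\[
\eta=\max\bigl\{1,\ \max_v|\anp(v)-\alpha(v)|\bigr\}.
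\]
The error in~\cite{MMNS} adds a second term for descendant edges, so it is at least ours. We round each prediction to the nearest integer in $[0,n^2]$. This at most doubles $\eta$, and makes $\eta$ an integer no larger than $n^2$.

All we use about $\alpha$ is that it is nondecreasing along paths, and the following fact.

\begin{lemma}\label{lem:gap}
Let $F$ be a nonempty set of ancestor edges of $v$ in $G$. Then some edge of $F$ has a tail $z$ with $\alpha(v)\ge\alpha(z)+|F|$.
\end{lemma}
\begin{proof}
Let $z$ be the tail that comes first in a topological order of $G$. Every ancestor edge of $z$ is an ancestor edge of $v$. No edge of $F$ is an ancestor edge of $z$, since its tail would come before $z$.
\end{proof}

\paragraph{Candidates.}
A \defn{candidate} is a procedure that processes the insertions in order and holds a topological ordering whenever it completes one. It is allowed to stall, that is, never to complete an insertion. It necessarily stalls on an edge that closes a cycle. Its \defn{running time} is the time it needs to complete the first $m$ insertions, and may be infinite.

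\section{Learned Dense Ordering}\label{sec:dense}

In this section we describe a deterministic candidate $\Dense(h)$, where $h\colon V\to\{0,\dots,n^2\}$ gives the starting labels.

\subsection{Algorithm Description}

A \defn{dyadic interval} is a set of the form $\{i2^k,\dots,(i+1)2^k-1\}$. Each vertex $v$ has a label $\ell(v)$, initially $h(v)$, and a counter $c(v,J)$ for each dyadic interval $J$, initially $0$. Each edge has an \defn{alarm}, initially $0$. The edge $(u,v)$ is \defn{due} if $\ell(u)$ is at least its alarm.

\paragraph{Edge Insertion.}
Add the new edge. Then, while some edge $(u,v)$ is due, \defn{inspect} it:
\begin{enumerate}\itemsep0pt
\item Set $\ell(v)\gets\max\{\ell(v),\ \ell(u)+1\}$.
\item Let $J$ be the smallest dyadic interval containing $\ell(u)$ and $\ell(v)$. Set the alarm of $(u,v)$ to the first element of the upper half of $J$.
\item Increment $c(v,J)$ and set $\ell(v)\gets\max\{\ell(v),\ \min J+c(v,J)\}$.
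\end{enumerate}
We store the nonzero counters in a search tree. Each vertex keeps its outgoing edges that are not due in a heap keyed by alarm. Finding and inspecting a due edge then takes $O(\log n)$ amortized time.

\subsection{Analysis}

In Step~2, $\ell(u)$ lies in the lower half of $J$ and $\ell(v)$ in the upper half. Labels never decrease, so the alarm of $(u,v)$ is always at most $\ell(v)$. When no edge is due, every edge $(u,v)$ therefore has $\ell(u)<\ell(v)$. Hence $\Dense(h)$ is a candidate.

\begin{lemma}\label{lem:counter}
The counter $c(v,J)$ counts distinct parents of $v$, each with label at least $\min J$. It never exceeds $|J|$.
\end{lemma}
\begin{proof}
An edge $(u,v)$ increments $c(v,J)$ only while $\ell(u)$ is in the lower half of $J$. It is not due again until $\ell(u)$ has risen above that half, so it is counted at most once. If the counter reaches $|J|$, then Step~3 lifts $\ell(v)$ above $J$, and the counter never changes again.
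\end{proof}

Call $B\colon V\to\{0,\dots,2n^2\}$ a \defn{ceiling} for $h$ if $B\ge h$ and
\[
B(v)\ \ge\ \min_{u\in U}B(u)+|U|
\qquad\text{for every $v$ and every nonempty set $U$ of parents of $v$ in $G$.}
\]

\begin{lemma}\label{lem:ceiling}
If $B$ is a ceiling for $h$, then $\Dense(h)$ has running time $\Ot\bigl(m+\sum_v(B(v)-h(v))\bigr)$.
\end{lemma}
\begin{proof}
The inequality $\ell\le B$ holds initially. Step~1 preserves it, by taking $U=\{u\}$. Step~3 preserves it, by taking $U$ to be the parents counted by $c(v,J)$. In particular, only $O(\log n)$ interval lengths occur.

The number of inspections is the sum of all counters. Fix a vertex $v$ and a length. Every interval $J$ of that length with $c(v,J)>0$ meets $[h(v),B(v)]$. By Lemma~\ref{lem:counter}, the intervals contained in this range contribute at most $B(v)-h(v)+1$ in total. There are at most two others, and each contributes at most the in-degree of $v$. Summing over vertices and lengths proves the lemma.
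\end{proof}

\begin{theorem}\label{thm:dense}
$\Dense(\anp)$ has running time $\Ot(m+n\eta)$, and $\Dense(0)$ has running time $\Ot(n^2)$.
\end{theorem}
\begin{proof}
Applying Lemma~\ref{lem:gap} to the edges from $U$ to $v$ shows that $\alpha+\eta$ is a ceiling for $\anp$. It exceeds $\anp$ by at most $2\eta$. The positions $1,\dots,n$ of the vertices in a topological order of $G$ form a ceiling for $0$. Now apply Lemma~\ref{lem:ceiling}.
\end{proof}

\section{Learned Sparse Ordering}\label{sec:sparse}

In this section we describe a randomized candidate $\Sparse(K)$, where $K$ is a power of $8$. Its expected running time is $\Ot(mK^{1/3})$ provided that $K\ge2\eta$.

\subsection{Algorithm Description}

\paragraph{Blocks.}
Let $b(v)=\lfloor\anp(v)/K\rfloor$. The \defn{block} $H_i$ is the subgraph of the current graph induced by the vertices with $b(v)\in\{i-1,i\}$. The \defn{level} of $v$ is the maximum of $b(u)$ over the current ancestors $u$ of $v$. We maintain levels by pushing each increase forward along edges, and we stall if the level of some $v$ would exceed $b(v)+1$. Thus a vertex of level $i$ always belongs to $H_i$.

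Let $H$ be the disjoint union of the blocks, with every edge subdivided once. To distinguish $H$ from $G$, we speak of its \defn{nodes} and \defn{arcs}. Each vertex and each edge lies in at most two blocks, so in the end $H$ has $N\le 6m$ nodes and at most $4m$ arcs. We keep the nodes in a list, in topological order.

\paragraph{Labels.}
A vertex of level $i$ is labeled by the pair consisting of $i$ and the position in the list of its copy in $H_i$. Pairs are compared lexicographically. Levels do not decrease along an edge, and an edge between two vertices of level $i$ belongs to $H_i$. So these labels increase along every edge.

\paragraph{Scores.}
Each node is made a \defn{pivot} independently with probability $p=K^{-2/3}$. Let $A(x)$ and $D(x)$ be the sets of pivots among the current ancestors and descendants of $x$. The \defn{score} of $x$ is $s(x)=|A(x)|-|D(x)|$. If $x\reach y$, then $A(x)\subseteq A(y)$ and $D(y)\subseteq D(x)$, which gives the following.

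\begin{invariant}\label{inv:score}
If $x\reach y$, then $s(x)\le s(y)$, with equality only if $A(x)=A(y)$ and $D(x)=D(y)$.
\end{invariant}

The list is also kept sorted by score. A new node has no arcs, and is placed anywhere among the nodes of score $0$.

\paragraph{Arc Insertion.}
The arcs of $H$ are inserted one at a time. To insert $(u,v)$:
\begin{enumerate}
\item \textbf{Sort.} Update the sets $A$ and $D$, and stably sort the list by the new scores.
\item \textbf{Exchange.} Skip this step if $u$ precedes $v$. Otherwise, ignoring the new arc, let $v=d_1,d_2,\dots$ be the descendants of $v$ in list order, and let $u=a_1,a_2,\dots$ be the ancestors of $u$ in reverse list order. The \defn{size} $\lambda$ of the exchange is the largest index such that $d_\lambda$ and $a_\lambda$ exist and $d_\lambda$ precedes $a_\lambda$.

The \defn{cut} is the gap in the list just after the later of $d_\lambda$ and $a_{\lambda+1}$, or just after $d_\lambda$ if $a_{\lambda+1}$ does not exist. Move $a_\lambda,\dots,a_1,d_1,\dots,d_\lambda$, in this order, into the cut.
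\item \textbf{Check.} If some arc points backward in the list, stall.
\end{enumerate}

\subsection{Analysis}

\paragraph{Correctness.}
Step~3 makes $\Sparse(K)$ a candidate for every $K$. We show next that this step never stalls while the graph is acyclic.

\begin{lemma}\label{lem:correct}
If $H$ is still acyclic, then after Step~2 the list is in topological order and sorted by score. Moreover, all nodes moved by the exchange have the same score.
\end{lemma}
\begin{proof}
By Invariant~\ref{inv:score} and stability, every old arc still points forward after Step~1. If $u$ precedes $v$, we are done. Otherwise $s(v)\le s(u)$ because the list is sorted, and $s(u)\le s(v)$ because of the new arc. So all nodes from $v$ to $u$ in the list have the same score, and the exchange only permutes these nodes.

If $d_{\lambda+1}$ and $a_{\lambda+1}$ both exist, they are distinct by acyclicity, and $a_{\lambda+1}$ comes first by the maximality of $\lambda$. Hence the cut comes before both $a_\lambda$ and $d_{\lambda+1}$. It follows that $X=\{a_1,\dots,a_\lambda\}$ consists of all ancestors of $u$ after the cut, and $Y=\{d_1,\dots,d_\lambda\}$ of all descendants of $v$ before it.

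Let $P$ and $Q$ be the unmoved nodes before and after the cut. The new list is $P,X,Y,Q$, with the order inside each group unchanged. The new arc goes from $X$ to $Y$. An old arc from $X$ to $P$, from $Q$ to $P$, or from $Q$ to $Y$ would have crossed the cut backward. An arc from $Y$ to $P$ or from $Q$ to $X$ would contradict the description of $Y$ or of $X$. An arc from $Y$ to $X$ would close a cycle. So every arc points forward.
\end{proof}

\paragraph{Running Time Analysis.}
Let $W=\sum_x(|A(x)|+|D(x)|)$ after the $m$th insertion, and let $\Lambda$ be the total size of all exchanges up to then. The next lemma is a routine use of search trees, and is proved in Appendix~\ref{sec:omitted}.

\begin{lemma}\label{lem:impl}
If it does not stall during the first $m$ insertions, $\Sparse(K)$ has running time $\Ot(m+W+\Lambda)$. Its labels can be read as integers in constant time.
\end{lemma}

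We bound $W$ using the predictions.

\begin{lemma}\label{lem:blocks}
If $K\ge2\eta$, then during the first $m$ insertions the level of each vertex $v$ is at most $b(v)+1$, and each node of $H$ has at most $6K+2$ ancestors.
\end{lemma}
\begin{proof}
If $u\reach v$, then $\alpha(u)\le\alpha(v)$, so $\anp(u)\le\anp(v)+K$ and $b(u)\le b(v)+1$.

Let $F$ be the set of ancestor edges of $v$ within a block $H_i$. Predictions within a block differ by less than $2K$. If $F$ is nonempty, Lemma~\ref{lem:gap} gives a vertex $z$ of $H_i$ with $|F|\le\alpha(v)-\alpha(z)\le 2K+2\eta\le3K$. The copy of $v$ in $H_i$ has at most $2|F|+1$ ancestors in $H$. A subdividing node has one more ancestor than its parent.
\end{proof}

To bound $\Lambda$, call a pair $(x,y)$ of distinct nodes \defn{tight} at a given moment if $x\reach y$ and every pivot $z\notin\{x,y\}$ satisfies
\[
z\reach y\ \Longrightarrow\ z\reach x
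\qquad\text{and}\qquad
x\reach z\ \Longrightarrow\ y\reach z .
\]
Let $T$ be the number of pairs that are tight at some moment during the first $m$ insertions.

\begin{lemma}\label{lem:tight}
$\E[T]\le N\lceil\log_2N\rceil/p$.
\end{lemma}
\begin{proof}
Whether $(x,y)$ is ever tight does not depend on whether $x$ and $y$ are pivots. So the expected number of ever-tight pairs that consist of two pivots is $p^2\,\E[T]$. We show that any $k\ge1$ pivots contain at most $k\lceil\log_2k\rceil$ ever-tight pairs. There are $pN$ pivots in expectation, so this gives $p^2\,\E[T]\le pN\lceil\log_2N\rceil$, as required.

Arrange the $k$ pivots in a topological order of the final graph $H$, and split them into a first half $X$ and a second half $Y$. No path ever leads from $Y$ to $X$. For each ever-tight pair in $X\times Y$, fix a moment at which it is tight. Order the pairs by these moments, breaking ties arbitrarily.

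We claim that each pair $(x,y)$ is the last one containing $x$ or the last one containing $y$. If not, it is followed by two pairs $(x,y')$ and $(x',y)$, and $x\reach y$ holds at both of their moments.
\begin{itemize}\itemsep0pt
\item Suppose $(x,y')$ comes first. Its tightness turns $x\reach y$ into $y'\reach y$. The tightness of $(x',y)$ then turns this into $y'\reach x'$.
\item Suppose $(x',y)$ comes first. Its tightness turns $x\reach y$ into $x\reach x'$. The tightness of $(x,y')$ then turns this into $y'\reach x'$.
\end{itemize}
In both cases a path leads from $Y$ to $X$, a contradiction. So at most $k$ pairs lie in $X\times Y$. Recursing on $X$ and on $Y$, to depth $\lceil\log_2k\rceil$, finishes the count.
\end{proof}

\begin{theorem}\label{thm:sparse}
If $K\ge2\eta$, then $\Sparse(K)$ has expected running time $\Ot(mK^{1/3})$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:correct} and~\ref{lem:blocks}, the algorithm does not stall. At most $N(6K+2)$ pairs of nodes satisfy $x\reach y$. Such a pair contributes to $W$ once if $x$ is a pivot and once if $y$ is. Hence
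\[
\E[W]\le 2pN(6K+2)=O(mK^{1/3}).
\]

Consider an exchange of size $\lambda$, and let $i,j\le\lambda$. Before the new arc there was no path from $a_i$ to $d_j$, since $d_j$ preceded $a_i$. Now there is one. The two nodes have equal scores by Lemma~\ref{lem:correct}, so $(a_i,d_j)$ is tight by Invariant~\ref{inv:score}. A pair becomes connected only once, so $\sum\lambda^2\le T$, where the sum is over the at most $4m$ exchanges. Since $\lambda\le p^{-1/2}+p^{1/2}\lambda^2$, Lemma~\ref{lem:tight} gives
\[
\E[\Lambda]\le 4mp^{-1/2}+p^{1/2}\,\E[T]=\Ot(mp^{-1/2})=\Ot(mK^{1/3}).
\]
The theorem now follows from Lemma~\ref{lem:impl}.
\end{proof}

\section{Ideal Combined Ordering}\label{sec:ideal}

\subsection{Algorithm Description}

We use the $O(\log n)$ candidates $\Dense(\anp)$, $\Dense(0)$, and $\Sparse(K)$ for each power of eight $K\le16n^2$. Each has its own copy of the graph and reads the edge sequence at its own pace. One further process, the \defn{cycle tester}, repeatedly takes the edges that have arrived so far and checks them for a cycle by depth-first search.

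A \defn{round} executes one step of every process. When an edge arrives, we run rounds until the tester finds a cycle or some candidate has completed all insertions so far. In the first case we report the cycle. In the second case, that candidate's labels are our labels until the next edge arrives.

\subsection{Analysis}

\begin{theorem}\label{thm:main}
Ideal Combined Ordering solves incremental topological ordering and cycle detection with predictions in expected total time $\Ot(\min\{m+n\eta,\ m\eta^{1/3},\ n^2\})$.
\end{theorem}
\begin{proof}
The labels are always correct by the definition of a candidate, and the tester reports only real cycles.

A round is run only when every candidate has work left. So the number of rounds during the first $m$ insertions is at most the running time of each candidate. Since $1\le\eta\le n^2$, one of the values $K$ satisfies $2\eta\le K\le16\eta$. Theorems~\ref{thm:dense} and~\ref{thm:sparse} now bound the expected number of rounds by~\eqref{eq:main}.

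If a further edge closes a cycle, no candidate completes that insertion. Within $O(m)$ more rounds the tester finishes its current search and the next one, which finds a cycle. Each round takes $O(\log n)$ time.
\end{proof}

\section{Conclusion}

We have given a self-contained proof of the running time guarantee of~\cite{MMNS}, using only predictions of ancestor edges. We have not tried to optimize the logarithmic factors, and we have not evaluated the data structure experimentally. Randomness enters only through the choice of pivots, and it would be interesting to obtain the bound $\Ot(m\eta^{1/3})$ deterministically.

\begin{thebibliography}{99}\small

\bibitem{BCDFZ}
M.~A. Bender, R.~Cole, E.~D. Demaine, M.~Farach-Colton, and J.~Zito.
Two simplified algorithms for maintaining order in a list. In \emph{ESA}, 2002.

\bibitem{BFGT}
M.~A. Bender, J.~T. Fineman, S.~Gilbert, and R.~E. Tarjan.
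A new approach to incremental cycle detection and related problems. \emph{ACM Transactions on Algorithms}, 12(2), Article 14, 2015.

\bibitem{BC}
A.~Bernstein and S.~Chechik.
Incremental topological sort and cycle detection in $\Ot(m\sqrt n)$ expected total time. In \emph{SODA}, 2018.

\bibitem{BK}
S.~Bhattacharya and J.~Kulkarni.
An improved algorithm for incremental cycle detection and topological ordering in sparse graphs. In \emph{SODA}, 2020. arXiv:1810.03491.

\bibitem{CKLMP}
L.~Chen, R.~Kyng, Y.~P. Liu, S.~Meierhans, and M.~Probst Gutenberg.
Almost-linear time algorithms for incremental graphs: Cycle detection, SCCs, $s$-$t$ shortest path, and minimum-cost flow. In \emph{STOC}, 2024. arXiv:2311.18295.

\bibitem{CS}
K.~L. Clarkson and P.~W. Shor.
Applications of random sampling in computational geometry, II. \emph{Discrete \& Computational Geometry}, 4:387--421, 1989.

\bibitem{CFKR}
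E.~Cohen, A.~Fiat, H.~Kaplan, and L.~Roditty.
A labeling approach to incremental cycle detection. arXiv:1310.8381, 2013.

\bibitem{Deng}
R.~Deng, S.~McCauley, A.~Niaparast, H.~Niaparast, B.~Ptak, S.~Quintanilla, S.~Singh, and N.~Vosburg.
Incremental strongly connected components with predictions. arXiv:2604.26062, 2026.

\bibitem{HKMST}
B.~Haeupler, T.~Kavitha, R.~Mathew, S.~Sen, and R.~E. Tarjan.
Incremental cycle detection, topological ordering, and strong component maintenance. \emph{ACM Transactions on Algorithms}, 8(1), 2012.

\bibitem{Italiano}
G.~F. Italiano.
Amortized efficiency of a path retrieval data structure. \emph{Theoretical Computer Science}, 48:273--281, 1986.

\bibitem{MMNS}
S.~McCauley, B.~Moseley, A.~Niaparast, and S.~Singh.
Incremental topological ordering and cycle detection with predictions. In \emph{ICML}, 2024. arXiv:2402.11028.

\end{thebibliography}

\appendix
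\section{Omitted Proofs}\label{sec:omitted}

\begin{proof}[Proof of Lemma~\ref{lem:impl}]
Every arc of $H$ is incident to a subdividing node, which has degree at most two. Hence any $k$ nodes span at most $2k$ arcs.

\emph{Levels and labels.}
Each level rises at most once, so maintaining the levels takes $O(m)$ time. We store the list in a balanced search tree, which lets us search by score. We also use list labeling~\cite{BCDFZ}: a list of at most $M$ items can be maintained under insertions and deletions, with integer tags in $[0,M^{O(1)}]$ that increase along the list, in $O(\log M)$ amortized time per operation. Here $M=O(n^2)$. The tags let us compare positions. If $R$ exceeds every possible tag, the label of a vertex of level $i$ is the integer $iR$ plus the tag of its copy in $H_i$.

\emph{Moving a node.}
Each node keeps its children in one search tree and its parents in another, both in list order. A subdividing node occurs in at most two of these trees. We delete it from them before it moves and reinsert it afterward. Any other node occurs only in trees of size one, which need no update. So a move takes $\Ot(1)$ amortized time.

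\emph{Step 1.}
For each $z\in A(u)$, search forward from $v$, entering only nodes $x$ with $z\notin A(x)$ and adding $z$ to their sets. Over the whole run, an arc is examined for $z$ at most once, and only if both of its ends are descendants of $z$. The number of such arcs is at most twice the final number of descendants of $z$. The sets $D$ are updated symmetrically. Summing over the pivots gives time $\Ot(m+W)$.

To sort, remove the nodes whose score changed. Put those whose score rose at the front of their new score class, and those whose score fell at the back, keeping their previous relative order. This is the stable sort, because the list was sorted by the old scores. At most $W$ such moves occur in total.

\emph{Step 2.}
The node $d_{i+1}$ is the earliest child of $d_1,\dots,d_i$ that is not among them. We therefore generate $d_1,d_2,\dots$ by merging the sorted child lists of the nodes generated so far, using a heap with one pointer per list. Each advance of a pointer passes an arc between two generated nodes, so the first $k$ terms cost $\Ot(k)$. The sequence $a_1,a_2,\dots$ is generated symmetrically. We alternate between the two, and stop at the first index where one runs out or $d_i$ fails to precede $a_i$. This index is $\lambda+1$, so the exchange takes $\Ot(\lambda)$ time. The new arc is then added to the trees.

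\emph{Step 3.}
Step~1 keeps every old arc pointing forward, even if the new arc closes a cycle. It therefore suffices to test the new arc and, for each of the $2\lambda$ nodes moved in Step~2, its first child and its last parent. This takes $\Ot(1+\lambda)$ time.
\end{proof}

\end{document}
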